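\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\ee}{\mathbf e}
\newcommand{\co}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{classical}{Theorem A}

\begin{document}
\title{Compressible Current-Vortex Sheets in Three-Dimensional
Magnetohydrodynamics by a Contraction Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen--Wang and Trakhinin proved, by Nash--Moser iteration, that sufficiently
strong non-parallel magnetic fields allow a compressible vortex sheet to
persist for a short time in three dimensions. We give a short proof of the
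Chen--Wang theorem by the contraction principle. A change of unknowns
produces two linear boundary conditions in which the front does not appear.
The differential of the map that flattens the front is then replaced by an
independent one-form, which need not be closed during the iteration. The
resulting scheme loses no derivatives and needs only one linear estimate. At
the fixed point, Gronwall's inequality shows at the same time that the
one-form is exact and that the magnetic field is divergence free.
\end{abstract}
\maketitle

\section{Introduction}

This paper gives a new proof of the local existence of current-vortex sheets
in ideal compressible magnetohydrodynamics (MHD). Where the flow is smooth,
the pressure $p$, velocity $v$, magnetic field $H$, and entropy $S$ satisfy
\begin{equation}\label{mhd}
\begin{cases}
\eta(\partial_t+v\cdot\nabla)p+\nabla\cdot v=0,\\
\rho(\partial_t+v\cdot\nabla)v-(H\cdot\nabla)H+\nabla q=0,\\
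(\partial_t+v\cdot\nabla)H-(H\cdot\nabla)v+H\,\nabla\cdot v=0,\\
(\partial_t+v\cdot\nabla)S=0,
\end{cases}
\qquad \nabla\cdot H=0.
\end{equation}
Here $q=p+|H|^2/2$ and $\eta=1/(\rho c^2)$. The density $\rho>0$ and the
sound speed $c>0$ are smooth functions of $(p,S)$. A current-vortex sheet is
a surface of discontinuity that moves with the fluid, is tangent to $H$ on
both sides, and carries no jump of $q$.

Such a surface is a characteristic free boundary, and the uniform
Kreiss--Lopatinskii condition fails on it. Trakhinin \cite{T1} found a second
symmetrization of \eqref{mhd} that yields linear energy estimates when the
two magnetic fields are not parallel and the velocity jump is not too large.
Nonlinear existence was proved by Chen--Wang \cite{CW} and Trakhinin
\cite{T2}. Both proofs combine tame estimates with a Nash--Moser scheme, in
which each smoothed iterate has to be modified to restore the constraints.
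More recently, Zhang \cite{Z1,Z2} avoided Nash--Moser iteration in a periodic
slab. He first solves the problem with surface tension, and then proves
uniform estimates and lets the surface tension tend to zero. His analysis
also covers the incompressible limit, which we do not consider. For
incompressible fluids, see \cite{CMST,SWZ}.

Our purpose is to obtain the main theorem of \cite{CW} from a single
contraction mapping. There are three steps.

First, we choose unknowns $Y$ in which the jump conditions read $Y_1=Y_2=0$
and $d\psi=n(Y)$, where $\psi$ is the front and $n$ is an algebraic function.
The first two conditions are linear, homogeneous, and conservative. They are
the only boundary conditions in the linear problems that we solve.

Second, the flattening map $\Psi$ enters the equations only through $d\Psi$.
We replace $d\Psi$ by a one-form $\theta$ whose tangential part is $n(Y)$ on
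the boundary. A plain lifting of this trace would lose half a derivative.
However, the divergence constraint and the pressure equation express the
normal derivative of $n(Y)$ through tangential derivatives. An iterate
satisfies this relation only up to a defect, and subtracting an integral of
the defect recovers the missing half derivative.

Third, at the fixed point $d\theta$ is controlled by the divergence of $H$,
while that divergence solves a transport equation with source
$O(|d\theta|)$. Hence both vanish.

No tame estimates, sequence of smoothing operators, or regularized nonlinear
problem is needed. Apart from standard facts on Sobolev spaces, the only
result we quote is the solvability of linear symmetric systems with smooth
coefficients and a fixed noncharacteristic boundary (Theorem A).

Several ingredients come from earlier work. The symmetrizer, the choice of
its parameter, and the use of non-parallel fields to recover the gradient of
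the front are due to Trakhinin \cite{T1}. Our first step is a nonlinear
version of the decoupling of the linearized problem in \cite[\S3]{CW}.
Closing the estimates with a lifting that gains half a derivative follows
Coulombel--Morando--Secchi--Trebeschi \cite{CMST}, who adapted \cite{La}.
For the anisotropic spaces and the energy method in them, see
\cite{Ch,Al,Se}; for noncharacteristic regularization, see \cite{Sc}. The
correction \eqref{W} is a simple relative of the modified good unknowns of
Lindblad--Zhang \cite{LZ}. The two integral operators in Section 6 are of the
classical types of Calder\'on \cite{Ca} and Gagliardo \cite{Ga}. What appears
to be new is the iteration on a non-closed one-form, together with the
correction by the defect.

Section 2 states the problem and the theorem. Sections 3--4 introduce the new
unknowns and solve the linear problem. Section 5 constructs an approximate
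solution, Section 6 defines the iteration, and Section 7 proves the theorem.
Two lemmas on function spaces are proved in Section 8.

\section{Current-Vortex Sheets and Main Theorem}

We write $x_0=t$ and $U=(p,v,H,S)$. A prime denotes the components $2,3$ of a
vector. \emph{The index $i$ always runs over the tangential directions
$\{0,2,3\}$.} Set $\R^3_+=\{x_1>0\}$, $\Omega_T=(0,T)\times\R^3_+$, and
$b\Omega_T=(0,T)\times\{x_1=0\}$.

The two sides of the front $\{x_1=\psi(t,x')\}$ are parametrized over
$\Omega_T$ by $(t,x)\mapsto(t,\Psi^\pm(t,x),x')$, where
$\pm\partial_1\Psi^\pm$ has a positive lower bound. Both states $U^\pm$ thus
become functions on $\Omega_T$, and $[f]=f^+-f^-$ is defined throughout
$\Omega_T$. We omit $\pm$ in formulas that hold on each side.

To a one-form $\theta=\sum_{j=0}^3\theta_jdx_j$ with $\theta_1\ne0$ we attach
the vector fields
\[
D_1=\theta_1^{-1}\partial_1,\qquad D_i=\partial_i-\theta_iD_1,\qquad
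D=(D_1,D_2,D_3),\qquad D_v=D_0+v\cdot D.
\]
For $\theta=d\Psi$, the $D_j$ are the physical derivatives. The left sides of
\eqref{mhd} are then
\begin{gather*}
R_p=\eta D_vp+D\cdot v,\qquad R_v=\rho D_vv-(H\cdot D)H+Dq,\\
R_H=D_vH-(H\cdot D)v+H\,D\cdot v,\qquad R_S=D_vS,\qquad \delta=D\cdot H.
\end{gather*}

If $H'^+$ and $H'^-$ are linearly independent, the equation
$[v'-\lambda H']=0$ determines two numbers $\lambda^\pm$. Let
$\cO\subset\R^{16}$ be the open set of pairs $(U^+,U^-)$ satisfying the
stability conditions of \cite[\S2]{CW}:
\begin{equation}\label{stab}
H'^+\not\parallel H'^-,\qquad
\lambda^2<\frac{c^2}{\rho c^2+|H|^2}=\frac1{\rho(1+\eta|H|^2)}
\quad\text{on both sides}.
\end{equation}
The symmetrized operator of \cite{T1,CW} is
\begin{equation}\label{L}
L(U,\theta)U=\big(R_p+\lambda(\eta H\cdot R_v-\delta),\;
R_v-\lambda\rho(R_H-HR_p),\;R_H-\lambda(R_v+H\delta),\;R_S\big).
\end{equation}
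The initial-boundary value problem of \cite{CW} is
\begin{align}
&L(U^\pm,d\Psi^\pm)U^\pm=0&&\text{in }\Omega_T,\label{P1}\\
&\partial_t\Psi^\pm+v'^\pm\cdot\nabla'\Psi^\pm-v_1^\pm=0
&&\text{in }\Omega_T,\label{P2}\\
&\Psi^\pm=\psi,\quad v_1^\pm=\partial_t\psi+v'^\pm\cdot\nabla'\psi,\quad
H_1^\pm=H'^\pm\cdot\nabla'\psi,\quad[q]=0&&\text{on }b\Omega_T,\label{P3}\\
&(U^\pm,\Psi^\pm,\psi)=(U_0^\pm,\Psi_0^\pm,\psi_0)&&\text{at }t=0.\label{P4}
\end{align}
Equations \eqref{P1}--\eqref{P2} determine the formal time derivatives of
$(U^\pm,\Psi^\pm)$ at $t=0$. The data are \emph{compatible up to order $k$}
if, with these values, the time derivatives of order at most $k$ of the
relations \eqref{P3} hold at $t=0$.

Let $\sigma(x_1)$ be smooth and nondecreasing, equal to $x_1$ on $[0,1]$ and
to $2$ on $[2,\infty)$. With
$M=(\partial_t,\sigma\partial_1,\partial_2,\partial_3)$, set
\[
B^k(\Omega_T)=\{u:\ M^\beta\partial_1^lu\in L^2(\Omega_T)
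\text{ for }|\beta|+2l\le k\}.
\]
The space $B^k(\R^3_+)$ is defined in the same way without $\partial_t$. Note
that $B^{2k}\subset H^k\subset B^k$.

The setting is that of \cite[\S\S2, 5]{CW}. We fix a planar sheet, that is, a
constant pair $(\bar U^+,\bar U^-)\in\cO$ with
$\bar v_1^\pm=\bar H_1^\pm=[\bar q]=0$. The initial front
$\psi_0\in H^{2s+3}(\R^2)$ is flattened by any extensions $\Psi_0^\pm$ with
$\Psi_0^\pm\mp x_1\in B^{2s+4}(\R^3_+)$ and
$\pm\partial_1\Psi_0^\pm\ge\kappa>0$. The initial magnetic fields are
divergence free, that is, $\delta^\pm=0$ at $t=0$.

\begin{theorem}[Main Theorem]\label{main}
Let $s\ge11$ be an integer. Suppose that $\psi_0\in H^{2s+3}(\R^2)$ and
$U_0^\pm-\bar U^\pm\in B^{2s+4}(\R^3_+)$, that the data are compatible up to
order $s-1$, and that $(U_0^+,U_0^-)$ takes its values in a compact subset of
$\cO$. Then, for some $T>0$, problem \eqref{P1}--\eqref{P4} has a solution
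with
\[
(U^\pm-\bar U^\pm,\ \Psi^\pm\mp x_1)\in B^{s-3}(\Omega_T),\qquad
\psi\in H^{s-2}(b\Omega_T).
\]
It satisfies \eqref{stab} and $\inf(\pm\partial_1\Psi^\pm)>0$. In the
physical variables it solves \eqref{mhd} on each side of the front.
\end{theorem}

This contains \cite[Theorem 2.1]{CW}. There $\alpha\ge14$,
$s\in[\alpha+5,2\alpha-9]$, and the data are compatible up to order $s+2$.
They are a small perturbation of the planar sheet, so their values lie in a
compact subset of $\cO$. The assertion is that
$\psi\in H^{\alpha-1}(b\Omega_T)$ and
$(U^\pm-U_a^\pm,\Psi^\pm-\Psi_a^\pm)\in B^\alpha(\Omega_T)$ for some functions
with $(U_a^\pm-\bar U^\pm,\Psi_a^\pm\mp x_1)\in B^{s+3}$. Since
$s-3\ge\alpha$, Theorem \ref{main} gives this for every such choice.

\section{Linear Stability I: New Unknowns and the Boundary Matrix}

We first record the algebraic properties of \eqref{L}. None of them requires
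$\theta$ to be closed.

For a test vector $\dot U=(\dot p,\dot v,\dot H,\dot S)$, put
$\dot q=\dot p+H\cdot\dot H$. Expanding \eqref{L} with the help of
\[
H\cdot R_v=\rho H\cdot D_vv+(H\cdot D)p,\qquad
R_H-HR_p=D_vH-\eta HD_vp-(H\cdot D)v,
\]
we find
\begin{equation}\label{sym}
\dot U\cdot L(U,\theta)U=A_0\dot U\cdot D_vU+A_H\dot U\cdot(H\cdot D)U
+\dot q\,(D\cdot v-\lambda D\cdot H)+(\dot v-\lambda\dot H)\cdot Dq.
\end{equation}
Here $A_0$ and $A_H$ are the symmetric matrices with quadratic forms
\begin{align*}
A_0\dot U\cdot\dot U&=\eta\dot p^2+\rho|\dot v|^2+|\dot H|^2+\dot S^2
-2\lambda\rho\,\dot v\cdot(\dot H-\eta\dot pH),\\
A_H\dot U\cdot\dot U&=\lambda(\eta\dot p^2+\rho|\dot v|^2+|\dot H|^2)
-2\dot v\cdot\dot H.
\end{align*}
Thus $L=\sum_{j=0}^3A_jD_j$ with symmetric $A_j$. Since
$|\dot H-\eta\dot pH|^2\le(1+\eta|H|^2)(|\dot H|^2+\eta\dot p^2)$, condition
\eqref{stab} makes $A_0$ positive definite.

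\begin{lemma}\label{alg}
Set $w=v-\lambda H$, $\tilde R_p=R_p-\lambda\delta$, and
$\tilde R_H=R_H-\lambda H\delta$. Then $L(U,\theta)U$ is the product of
$(\tilde R_p,R_v,\tilde R_H,R_S)$ with an invertible matrix that is smooth on
$\cO$. Moreover,
\begin{align}
\tilde R_H&=D_wH-(H\cdot D)w+H\,D\cdot w,\label{ind}\\
D\cdot\tilde R_H&=D_w\delta+\delta\,D\cdot w+O(|d\theta|).\label{div}
\end{align}
The last term is bounded pointwise by $C|d\theta|$, where $C$ depends on
bounds for $\theta$, $\theta_1^{-1}$, $(w,H)$, and $\partial_1(w,H)$.
\end{lemma}

\begin{proof}
The first three entries of \eqref{L} are
\[
L_p=\tilde R_p+\lambda\eta H\cdot R_v,\quad
L_v=R_v-\lambda\rho(\tilde R_H-H\tilde R_p),\quad
L_H=\tilde R_H-\lambda R_v.
\]
Hence $L_v+\lambda\rho(L_H-HL_p)=(1-\lambda^2\rho(1+\eta|H|^2))R_v$, and
\eqref{stab} gives the invertibility. Substituting $v=w+\lambda H$ in $R_H$
gives \eqref{ind}. Taking the divergence $D\cdot$ of \eqref{ind} gives
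\eqref{div}, with a remainder made of commutators $[D_j,D_l]$ applied to $H$
and $w$. The $D_j$ are dual to $(dt,\theta,dx_2,dx_3)$, so
$[D_j,D_l]=-d\theta(D_j,D_l)D_1$.
\end{proof}

By the choice of $\lambda^\pm$, the vectors $w^+$ and $w^-$ have the same
components $w'=(w_2,w_3)$. We take as unknown
\begin{equation}\label{Y}
Y=\big([q],\,[w_1],\,w_1^+,\,q^-,\,w_2,\,w_3,\,
\lambda^+,\lambda^-,H^+,H^-,S^+,S^-\big)\in\R^{16}.
\end{equation}
This is a system of coordinates on $\cO$, with inverse given by
$v=w+\lambda H$ and $p=q-|H|^2/2$. Define the one-form $n(Y)=\sum_in_idx_i$
by
\begin{equation}\label{n}
n'\cdot H'^\pm=H_1^\pm,\qquad n_0+n'\cdot w'=w_1^+.
\end{equation}
Then $v_1^+=n_0+n'\cdot v'^+$ and $v_1^-=n_0+n'\cdot v'^--Y_2$. The
conditions on $U^\pm$ in \eqref{P3} are therefore equivalent to
\begin{equation}\label{bc}
Y_1=Y_2=0,\qquad d\psi=n(Y)\qquad\text{on }b\Omega_T.
\end{equation}

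Let $J^\pm=\partial U^\pm/\partial Y$. For a pair $\theta=(\theta^+,\theta^-)$
with $\pm\theta_1^\pm>0$, define
\[
\cA(Y,\theta)=\sum_{j=0}^3\cA_j(Y,\theta)\partial_j
:=\sum_\pm|\theta_1^\pm|\sum_{j=0}^3(J^\pm)^\top A_j^\pm J^\pm D_j^\pm.
\]
The $\cA_j$ are symmetric and $\cA_0$ is positive definite. The equation
$\cA(Y,\theta)Y=0$ is equivalent to the two systems
$L(U^\pm,\theta^\pm)U^\pm=0$.

For $W\in\R^{16}$ write $W_*=(W_5,W_6)$. For $b=(b_2,b_3)\in\R^2$, let $E(b)$
be the symmetric matrix with
\begin{equation}\label{E}
E(b)W\cdot W=2W_1(W_3-b\cdot W_*)+2W_2W_4.
\end{equation}

\begin{lemma}\label{bm}
At any point where $Y_2=0$ and $\theta_i^\pm=n_i(Y)$ for all $i$, we have
$\cA_1(Y,\theta)=E(n'(Y))$.
\end{lemma}

\begin{proof}
At such a point $D_v$ and $H\cdot D$ contain no $\partial_1$. Let
$\xi=(1,-n')$, so that $\xi\cdot H^\pm=0$, and let $\dot U^\pm=J^\pm\dot Y$.
Since $\dot v-\lambda\dot H=\dot w+\dot\lambda H$, formula \eqref{sym} gives
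\[
\cA_1\dot Y\cdot\dot Y=2[\dot q\;\xi\cdot\dot w]
=2[\dot q](\dot w_1^+-n'\cdot\dot w')+2\dot q^-[\dot w_1].\qedhere
\]
\end{proof}

\section{Linear Stability II: The Energy Estimate}

The letter $Z$ denotes an operator $\sigma^r\partial^\gamma$, where
$\gamma=(\gamma_0,\dots,\gamma_3)$ and $r$ is an integer with
$0\le r\le\gamma_1$. Its \emph{order} is $|Z|=|\gamma|+\gamma_1-r$. Expanding
the powers of $\sigma\partial_1$ shows that $B^k(\Omega_T)$ is normed by
\[
\|u\|_k^2=\|u\|_{k,T}^2=\sum_{|Z|\le k}\|Zu\|_{L^2(\Omega_T)}^2.
\]
By the Leibniz rule, $Z(au)$ is a sum of terms $Z'a\,Z''u$ with
$|Z'|+|Z''|=|Z|$.

We call $u$ \emph{flat}, and write $u\in B_0^k$, if its extension by zero to
$t<0$ is of class $B^k$ on $(-\infty,T)\times\R^3_+$. Flat functions are
always extended in this way. A \emph{coefficient} is a function $a$ that
agrees on $\Omega_T$ with $\bar a+\tilde a$, where $\bar a$ is constant and
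$\tilde a\in B^k(\R\times\R^3_+)$. We denote by $\co a_k$ the infimum of
$|\bar a|+\|\tilde a\|_{B^k}$. The following elementary facts are proved in
Section 8.

\begin{lemma}\label{calc}
Let $T\le1$ and $l\ge6$, let $u$ be flat, and let $a$ be a coefficient. The
following hold with constants independent of $T$.

{\rm(i)} $\co u_k\le C\|u\|_k$, $\|u\|_{k-1}\le T\|u\|_k$, and
$\|Za\|_{L^\infty}\le C\co a_{|Z|+3}$. If $a=0$ on $b\Omega_T$, then
$|a|\le C\sigma\co a_5$.

{\rm(ii)} $\|Z'a\,Z''u\|_{L^2}\le C\co a_l\|u\|_k$ whenever $|Z'|\le l$,
$|Z''|\le k$, and $|Z'|+|Z''|\le l+k-5$. For $k\le l$,
\[
\|au\|_k\le C\co a_l\|u\|_k,\qquad\text{and}\qquad
\|a\partial_1u\|_k\le C\co a_l\|u\|_{k+1}\quad\text{if $a=0$ on $b\Omega_T$}.
\]

{\rm(iii)} If $F$ is smooth with bounded derivatives, then $\co{F(a)}_l$ is
bounded in terms of $\co a_l$. Likewise, $F(x_1,u)\in B_0^l$ if $u\in B_0^l$
and $F(x_1,0)=0$.

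{\rm(iv)} If $k$ is even and $\partial^\gamma$ has order at most $k-1$, then
$\|\partial^\gamma u\|_{L^2(b\Omega_T)}\le C\|u\|_k$. If also $\gamma\neq0$,
then $\|\partial^\gamma a\|_{L^2(b\Omega_T)}\le C\co a_k$.

For fixed $T$, {\rm(ii)} also holds without flatness, with $C$ depending on
$T$.
\end{lemma}

We use the following classical result of Lax--Phillips \cite{LP} and
Rauch--Massey \cite{RM}.

\begin{classical}
Let $P_0,\dots,P_3$ be real symmetric matrices, smooth on
$\overline{\Omega_T}$ and constant outside a compact set. Assume that $P_0$
is positive definite and that $P_1$ is invertible on $\{x_1=0\}$. Let
$\mathcal N$ be a fixed subspace which, at each point of $\{x_1=0\}$, is
maximal among the subspaces on which $P_1W\cdot W\le0$. If $F$ is smooth, has
bounded support, and vanishes near $t=0$, then $\sum P_j\partial_jV=F$ has a
solution $V\in\bigcap_kH^k(\Omega_T)$ that vanishes near $t=0$ and takes
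values in $\mathcal N$ on $b\Omega_T$.
\end{classical}

\begin{theorem}\label{lin}
Let $k\ge8$ be even and $T\le1$. Let $\cA=\sum\cA_j\partial_j$ have symmetric
coefficients, with
\[
\cA_1=E(b)+\cA^\flat,\qquad\cA^\flat=0\ \text{ on }b\Omega_T,\qquad
\cA_0\ge C_0^{-1}I,\qquad\co b_k+\sum_j\co{\cA_j}_k\le C_0.
\]
Then, for each $F\in B_0^k$, the problem
\begin{equation}\label{lp}
\cA V=F\ \text{ in }\Omega_T,\qquad V_1=V_2=0\ \text{ on }b\Omega_T
\end{equation}
has a unique solution $V\in B_0^k$, and
$\|V\|_k\le C(k,C_0)\sqrt T\,\|F\|_k$.
\end{theorem}

\begin{proof}
\emph{Step 1. Regularization.} Assume first that the coefficients and $F$ are
as smooth as Theorem A requires, with the same support properties. Let $\Pi$
be the projection onto the last twelve coordinates, and set
$\cA^\varepsilon=\cA-\varepsilon\Pi\partial_1$ for $\varepsilon>0$.

The boundary matrix $E-\varepsilon\Pi$ is invertible. Indeed, for a null
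vector $W$, rows $3,4$ give $W_1=W_2=0$, the last twelve rows then give
$\Pi W=0$, and rows $1,2$ give $W_3=W_4=0$. The matrix is nonpositive on
$\mathcal N=\{W_1=W_2=0\}$ and positive on the complementary plane
$\{W_3=W_1,\,W_4=W_2,\,\Pi W=0\}$, so $\mathcal N$ is maximal. Theorem A
gives a smooth solution of $\cA^\varepsilon V=F$ with $V_1=V_2=0$ on
$b\Omega_T$.

Set $N(t)^2=\|V\|_{k,t}^2+\|F\|_{k,T}^2$. We write $O(N)$ for a function
whose $L^2(\Omega_t)$ norm is at most $CN(t)$, with $C=C(k,C_0)$. The first
four components of $EW$ are
\[
\ell(W)=(W_3-b\cdot W_*,\,W_4,\,W_1,\,W_2),
\]
and $|EW\cdot W|\le|\ell(W)|^2$. The first four equations do not involve
$\varepsilon$. With Lemma \ref{calc}(ii), they give
\begin{equation}\label{G}
G:=\ell(\partial_1V)=\Big(F-\sum_i\cA_i\partial_iV
-\cA^\flat\partial_1V\Big)_{1,\dots,4},\qquad\|G\|_{k-1,t}\le CN(t).
\end{equation}

\emph{Step 2. Commutators.} Fix $Z=\sigma^r\partial^\gamma$ with $|Z|\le k$.
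Then $\sigma^r\cA^\varepsilon\partial^\gamma V$ equals $ZF$ minus a sum of
terms $(Z'\cA_j)Z''\partial_jV$ with $|Z'|\ge1$ and $|Z'|+|Z''|\le k$.

If $j\ne1$ or $|Z'|\ge2$, then $Z''\partial_j$ has order at most $k$, and the
term is $O(N)$ by Lemma \ref{calc}(ii), since $k+2\le2k-5$. Otherwise $j=1$
and $Z'$ is $\sigma\partial_1$ or $\partial_i$. The matrices
$\sigma\partial_1\cA_1$ and $\partial_i\cA^\flat$ are bounded by $C\sigma$,
and $\sigma Z''\partial_1$ has order at most $k$, so they also contribute
$O(N)$. Only the terms containing $\partial_iE$ remain.

Let $\ee_1,\dots,\ee_{16}$ be the standard basis of $\R^{16}$, and let $1_j$
be the multi-index of $\partial_j$. By \eqref{E},
\[
(\partial_iE)W=-(\partial_ib\cdot W_*)\ee_1
-W_1(\partial_ib_2\,\ee_5+\partial_ib_3\,\ee_6).
\]
The second part contributes $O(N)$, because $\partial_1V_1$ is a component of
$G$. Therefore
\[
\sigma^r\cA^\varepsilon\partial^\gamma V=\sigma^r(\partial_1\omega)\ee_1+O(N),
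\qquad\omega:=\sum_i\gamma_i\,\partial_ib\cdot\partial^{\gamma-1_i}V_*.
\]
Now $E\ee_3=\ee_1$ and $\Pi\ee_3=0$, while $\sigma^r\partial_i\omega$ and
$\sigma^{r+1}\partial_1\omega$ are $O(N)$. Hence
\begin{equation}\label{W}
W:=\partial^\gamma V-\omega\ee_3\qquad\text{satisfies}\qquad
\sigma^rW=O(N),\quad\sigma^r\cA^\varepsilon W=O(N).
\end{equation}

\emph{Step 3. The energy inequality.} Integrate
$2\sigma^{2r}W\cdot\cA^\varepsilon W$ over $\Omega_t$. The terms containing
$\varepsilon$ have the favorable sign, since $\sigma'\ge0$. Using
$|\cA^\flat|\le C\sigma$, we obtain
\begin{equation}\label{en}
\|\sigma^rW(t)\|_{L^2(\R^3_+)}^2\le CN(t)^2+C|I|,\qquad
I=\begin{cases}\int_{b\Omega_t}EW\cdot W&\text{if }r=0,\\[1mm]
\int_{\Omega_t}(\sigma^{2r})'\,EW\cdot W&\text{if }r\ge1.\end{cases}
\end{equation}
We claim that $|I|\le CN(t)^2$. If $\gamma_1=0$, then $r=0$ and $W_1=W_2=0$
on the boundary, so $I=0$. If $\gamma_1\ge1$, put $\beta=\gamma-1_1$. Then
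\begin{equation}\label{lW}
|\ell(W)|\le|\partial^\beta G|
+\big|[\partial^\beta,b]\cdot\partial_1V_*\big|+|\omega|.
\end{equation}

\emph{Case 1: $r\ge1$.} The operator $\sigma^{r-1}\partial^\beta$ has order
at most $k-1$, and $\sigma^{r-1}\partial^{\gamma-1_i}$ has order at most $k$.
By \eqref{G}, \eqref{lW}, and Lemma \ref{calc}(ii),
$\sigma^{r-1}\ell(W)=O(N)$. This bounds $I$.

\emph{Case 2: $r=0$.} Now $\partial^\beta$ has order at most $k-2$. Insert
the expression \eqref{G} for $G$ into \eqref{lW}. The term
$\cA^\flat\partial^\gamma V$ vanishes on the boundary. What remains is
$\partial^\beta F$, together with products of a derivative of a coefficient
and a derivative of $V$. In each product both orders are at most $k-1$, and
their sum is at most $k$. If the order on the coefficient is at most $k-3$,
we bound that factor in $L^\infty$; otherwise we bound the factor containing
$V$ in $L^\infty$. Lemma \ref{calc}(iv) applies to the other factor and to
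$\partial^\beta F$. Thus $\|\ell(W)\|_{L^2(b\Omega_t)}\le CN(t)$, which
proves the claim.

\emph{Step 4. Conclusion.} Since $\sigma^r\partial_t\omega=O(N)$, we have
$\|\sigma^r\omega(t)\|_{L^2}\le CN(t)$. With \eqref{en}, this gives
$\|ZV(t)\|_{L^2}\le CN(t)$. Summing over $Z$ yields $(N^2)'\le CN^2$, and so
$\|V\|_k^2\le(\exp(CT)-1)\|F\|_k^2$. A weak limit as $\varepsilon\to0$ solves
\eqref{lp} and obeys the same bound.

General coefficients and $F$ are approximated in $B^k$ by truncation and
mollification, after a small translation in $x_1$ and, for $F$, a small delay
in $t$. To keep the trace of $\cA^\flat$ equal to zero, we extend it in $t$
by reflection and mollify it in the tangential variables first. We then
mollify in $x_1$ and subtract the resulting trace times a cutoff in $x_1$;
this trace tends to zero in every Sobolev norm. A second weak limit gives
existence and the estimate. Uniqueness follows from the $L^2$ energy
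identity, in which the boundary term vanishes.
\end{proof}

\section{Nonlinear Stability I: The Approximate Solution}

From now on, $m\ge10$ is the even number in $\{s-2,s-1\}$.

\begin{lemma}\label{app}
There exist $T_0\in(0,1]$ and $(U_a^\pm,\Psi_a^\pm)$ with
$(U_a^\pm-\bar U^\pm,\Psi_a^\pm\mp x_1)\in H^{m+1}(\Omega_{T_0})$ such that:

{\rm(i)} $(U_a^+,U_a^-)$ stays in a compact subset of $\cO$, and
$\pm\partial_1\Psi_a^\pm\ge\kappa/2$;

{\rm(ii)} \eqref{P3} and \eqref{P4} hold exactly, with a front $\psi_a$;

{\rm(iii)} the left sides of \eqref{P1} and \eqref{P2}, and the divergences
$\delta_a^\pm$, belong to $B_0^m$.
\end{lemma}

\begin{proof}
\emph{Step 1.} The data differ from the planar sheet by functions in
$B^{2s+4}\subset H^{m+3}$. Equations \eqref{P1}--\eqref{P2} express
$\partial_t(U,\Psi)$ as a smooth function of $(U,\nabla_xU,\nabla_x\Psi)$
that vanishes at the planar sheet. By the Sobolev product rule, the $j$th
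formal time derivative lies in $H^{m+3-j}(\R^3_+)$ for $1\le j\le m+2$. The
trace theorem provides a perturbation $(U_a,\Psi_a)$ of the planar sheet, of
class $H^{m+3}(\R\times\R^3_+)$, with the given initial values and these time
derivatives. Property (i) holds for a short time.

The left sides of \eqref{P1}--\eqref{P2} lie in $H^{m+2}$, and their time
derivatives of order at most $m+1$ vanish at $t=0$. By Lemma \ref{alg}, the
same is true of $\tilde R_H$. We differentiate \eqref{div} in $t$, with
$\theta=d\Psi_a$ and hence with no remainder. Since $\delta_a=0$ at $t=0$,
induction gives $\partial_t^j\delta_a=0$ at $t=0$ for $j\le m+1$. This proves
(iii).

\emph{Step 2.} Let $\psi_a=\Psi_a^+|_{x_1=0}$. The six boundary functions
\[
\Psi_a^--\psi_a,\qquad
v_{a,1}^\pm-\partial_t\psi_a-v_a'^\pm\cdot\nabla'\psi_a,\qquad
H_{a,1}^\pm-H_a'^\pm\cdot\nabla'\psi_a,\qquad q_a^--q_a^+
\]
lie in $H^{m+1}$. By the compatibility conditions up to order $m$, so do
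their extensions by zero to $t<0$. Using $(q,v,H,S)$ as state variables, we
multiply these functions by $\exp(-x_1)$ and subtract them from $\Psi_a^-$,
$v_{a,1}^\pm$, $H_{a,1}^\pm$, and $q_a^-$, respectively. This gives (ii). The
corrections are of class $H^{m+1}$ and vanish for $t<0$, so (iii) is
preserved. After decreasing $T_0$, so is (i).
\end{proof}

Let $Y_a$ be the unknown \eqref{Y} for $U_a^\pm$, and let
$\theta_a^\pm=d\Psi_a^\pm$. They satisfy \eqref{bc} with $\psi=\psi_a$.

\section{Nonlinear Stability II: Iteration Scheme}

We call a one-form \emph{tangential} if it has no $dx_1$ component. For any
$(Y,\theta)$, define the \emph{defect} $e=e(Y,\theta)$ as the tangential form
with
\begin{equation}\label{e}
e'\cdot H'^\pm=\theta_1^\pm\delta^\pm,\qquad
e_0+e'\cdot v'^+=\theta_1^+R_p^+.
\end{equation}
By Lemmas \ref{alg} and \ref{app}, $e_a:=e(Y_a,\theta_a)$ belongs to $B_0^m$.

Put $z_i=n_i-\theta_i$. Differentiating $H_1=n'\cdot H'$ and
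$v_1^+=n_0+n'\cdot v'^+$ in $x_1$ gives
\begin{align*}
\theta_1\delta&=\partial_1n'\cdot H'+z'\cdot\partial_1H'
+\theta_1\nabla'\cdot H',\\
\theta_1R_p&=\partial_1n_0+\partial_1n'\cdot v'+z'\cdot\partial_1v'
+\eta(z_0+z'\cdot v')\partial_1p
+\theta_1\big(\nabla'\cdot v'+\eta(\partial_t+v'\cdot\nabla')p\big),
\end{align*}
the first on both sides and the second on the plus side. Comparing with
\eqref{e}, we see that
\begin{equation}\label{eG}
e(Y,\theta)=\partial_1\big(n(Y)\big)-\cG(Y,\theta)Y,\qquad
\cG(Y,\theta)=\sum_{j=0}^3\cG_j(Y,\theta)\partial_j,
\end{equation}
where the $\cG_j$ are smooth and \emph{$\cG_1=0$ wherever
$\theta_i^\pm=n_i(Y)$ for all $i$}.

We need two fixed linear operators. Choose $\chi\in C_c^\infty(\R^4)$ with
integral $1$ and support in $\{y_0>1,\ y_1<0\}$. For $f$ on $\Omega_T$ and
$\phi$ on $b\Omega_T$, both extended by zero to $t<0$, set
\[
K_jf(x)=\int_0^1\!\!\int y_j\chi(y)f(x-\tau y)\,dy\,d\tau,\qquad
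\phi^y(x)=\phi\big((x_i-x_1y_i)_{i=0,2,3}\big),
\]
where $x=(x_0,\dots,x_3)$. We write $K=K_1$ and let it act on forms
componentwise. For a tangential form $\zeta$ whose components have traces
$\phi_i$ on $b\Omega_T$, set
\[
\cE\zeta=\sum_i\int\chi(y)\,\phi_i^y\,(dx_i-y_i\,dx_1)\,dy.
\]
The tangential components of $\cE\zeta-\zeta$ vanish on $b\Omega_T$. If
$\phi_i=\partial_i\phi$ for a $C^1$ function $\phi$ that vanishes at $t=0$,
the chain rule gives
\begin{equation}\label{exact}
\cE\zeta=d\Phi,\qquad\Phi=\int\chi(y)\phi^y\,dy,\qquad
\Phi|_{x_1=0}=\phi,\qquad\Phi|_{t=0}=0.
\end{equation}
The next lemma is proved in Section 8.

\begin{lemma}\label{ops}
Let $t\le T\le1$ and $k\ge2$. For tangential forms, the following hold with
constants independent of $t$ and $T$.

{\rm(i)} If $\nu\in B_0^k$ and $g\in B_0^{k-1}$, then
$\mu=(\cE-I)\big(\nu-K(\partial_1\nu-g)\big)$ belongs to $B_0^k$, and
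\[
\|\mu\|_k\le C(\|\nu\|_k+\|g\|_{k-1}).
\]

{\rm(ii)} $\|(\cE-I)Kf\|_{H^1(\Omega_t)}\le C\|f\|_{L^2(\Omega_t)}$.
\end{lemma}

\medskip
{\sc The Iteration Scheme.} For $T\le T_0$, let $\cS$ be the set of pairs
$(V,\mu)\in B_0^m$, with $V$ valued in $\R^{16}$ and $\mu$ a one-form, such
that
\[
\|V\|_m\le1,\qquad\|\mu\|_m\le1,\qquad
V_1=V_2=\mu_0=\mu_2=\mu_3=0\ \text{ on }b\Omega_T.
\]
To such a pair we associate
\begin{equation}\label{state}
Y=Y_a+V,\qquad\nu=n(Y)-n(Y_a),\qquad\theta^\pm=\theta_a^\pm+\nu+\mu,
\end{equation}
and
\begin{equation}\label{M}
\cM(V,\mu)=(\cE-I)\big(\nu-Ke(Y,\theta)\big).
\end{equation}
By Lemma \ref{calc}(i), $\|(V,\mu)\|_{L^\infty}\le CT$. For small $T$, the
states therefore stay in a fixed compact subset of $\cO$, and
$\pm\theta_1^\pm\ge\kappa/4$. Since $Y_a$ satisfies \eqref{bc}, \emph{every}
element of $\cS$ satisfies
\begin{equation}\label{auto}
Y_1=Y_2=0,\qquad\theta_i^\pm=n_i(Y)\qquad\text{on }b\Omega_T.
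\end{equation}
By Lemmas \ref{bm} and \ref{calc}(iii), Theorem \ref{lin} applies to
$\cA(Y,\theta)$ with $b=n'(Y)$, for both $k=m$ and $k=m-2$. The constant
$C_0$ is independent of $T$ and of $(V,\mu)\in\cS$.

The next iterate $(\hat V,\hat\mu)$ is defined by
\begin{equation}\label{map}
\cA(Y,\theta)\hat V=-\cA(Y,\theta)Y_a,\qquad
\hat V_1=\hat V_2=0\ \text{ on }b\Omega_T,\qquad
\hat\mu=\cM(\hat V,\mu),
\end{equation}
with $\hat V$ flat.

\section{Nonlinear Stability III: Convergence and Existence of the
Current-Vortex Sheet}

\begin{proposition}\label{fix}
For small $T$, the map \eqref{map} has a fixed point in $\cS$.
\end{proposition}

\begin{proof}
We use repeatedly the following consequence of the mean value formula and
Lemma \ref{calc}. If a smooth function of $(Y,\theta)$ is evaluated at two
elements of $\cS$, the difference is flat, and its norm in $B^k$, $k\le m$,
is at most $C\|(\Delta V,\Delta\mu)\|_k$. Here $\Delta$ denotes the
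difference of corresponding quantities.

\emph{Step 1. The map preserves $\cS$.} We have
\[
\cA(Y,\theta)Y_a=\big(\cA(Y,\theta)-\cA(Y_a,\theta_a)\big)Y_a
+\cA(Y_a,\theta_a)Y_a.
\]
By Lemma \ref{app}, this is bounded in $B_0^m$. Theorem \ref{lin} gives
$\|\hat V\|_m\le C\sqrt T$, so $(\hat V,\mu)\in\cS$ for small $T$.

For any $(V,\mu)\in\cS$, formula \eqref{eG} gives
$e(Y,\theta)=\partial_1\nu-g$ with
\[
g=\cG(Y,\theta)V+\big(\cG(Y,\theta)-\cG(Y_a,\theta_a)\big)Y_a-e_a.
\]
By \eqref{auto}, $\cG_1(Y,\theta)$ vanishes on $b\Omega_T$. Hence Lemma
\ref{calc}(i)--(ii) gives
\[
\|g\|_{m-1}\le C(\|V\|_m+\|\mu\|_{m-1}+\|e_a\|_{m-1})\le C(\|V\|_m+T).
\]
By Lemma \ref{ops}(i), $\|\cM(V,\mu)\|_m\le C(\|V\|_m+T)$. Applied to
$(\hat V,\mu)$, this gives $\|\hat\mu\|_m\le C\sqrt T$. The tangential
components of $\hat\mu$ vanish on $b\Omega_T$ by \eqref{M}. Thus
$(\hat V,\hat\mu)\in\cS$.

\emph{Step 2. Contraction.} Mark two elements of $\cS$ by the superscripts
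$1$ and $2$. Then $\cA^1\Delta\hat V=-(\Delta\cA)(Y_a+\hat V^2)$, and the
first derivatives of $Y_a+\hat V^2$ are bounded in $\co\cdot_{m-2}$. Theorem
\ref{lin} with $k=m-2$ gives
\[
\|\Delta\hat V\|_{m-2}\le C\sqrt T\,\|(\Delta V,\Delta\mu)\|_{m-2}.
\]
Also $\Delta g=\cG^1\Delta V+(\Delta\cG)Y^2$, so
$\|\Delta g\|_{m-3}\le C(\|\Delta V\|_{m-2}+\|\Delta\mu\|_{m-3})$. We apply
this to the pairs $(\hat V^1,\mu^1)$ and $(\hat V^2,\mu^2)$ and use Lemma
\ref{ops}(i):
\[
\|\Delta\hat\mu\|_{m-2}\le C(\|\Delta\hat V\|_{m-2}+T\|\Delta\mu\|_{m-2})
\le C\sqrt T\,\|(\Delta V,\Delta\mu)\|_{m-2}.
\]
By weak compactness in $B^m$, the set $\cS$ is complete for the norm of
$B^{m-2}$. The contraction principle applies for small $T$.
\end{proof}

\begin{proposition}\label{closed}
At the fixed point, $\delta^\pm=0$ and $\theta^\pm=d\Psi^\pm$, where
$\Psi^\pm-\Psi_a^\pm\in B_0^m$. The functions $(U^\pm,\Psi^\pm)$ satisfy
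\eqref{P1}, \eqref{P3}, and \eqref{P4}, with a front
$\psi\in H^m(b\Omega_T)$.
\end{proposition}

\begin{proof}
At the fixed point, $\cA(Y,\theta)Y=0$. By Lemma \ref{alg},
\begin{equation}\label{res}
R_p=\lambda\delta,\qquad R_v=0,\qquad\tilde R_H=0,\qquad R_S=0.
\end{equation}

\emph{Step 1. The front.} On $b\Omega_T$, \eqref{auto} shows that $w^+=w^-$,
that $H\cdot D=H'\cdot\nabla'$, and that $D_w$ equals
$X:=\partial_t+w'\cdot\nabla'$ on both sides. Thus \eqref{ind} becomes
\[
XH=(H'\cdot\nabla')w-(D\cdot w)H\qquad\text{on }b\Omega_T.
\]
Let $\psi\in C^2$ be the solution of $X\psi=w_1$, $\psi|_{t=0}=\psi_0$, given
by the method of characteristics. Put $H_N=H_1-H'\cdot\nabla'\psi$. Since
$X\partial_j\psi=\partial_jw_1-\partial_jw'\cdot\nabla'\psi$ for $j=2,3$, we
obtain $XH_N=-(D\cdot w)H_N$. The functions $H_N^\pm$ vanish initially, hence
everywhere. By \eqref{n}, $\nabla'\psi=n'$, and then $\partial_t\psi=n_0$. So
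\eqref{bc} holds.

The trace of $\nu$ is therefore $d(\psi-\psi_a)$, and $\psi\in H^m(b\Omega_T)$
by Lemma \ref{calc}(iv). By \eqref{exact}, $\cE\nu=d\Phi$, where $\Phi$
equals $\psi-\psi_a$ on $b\Omega_T$ and vanishes at $t=0$. Set
$\Psi^\pm=\Psi_a^\pm+\Phi$. Since $\mu=\cM(V,\mu)$, formulas
\eqref{state}--\eqref{M} give
\begin{equation}\label{gap}
\theta^\pm-d\Psi^\pm=(I-\cE)Ke.
\end{equation}

\emph{Step 2. The defect vanishes.} Write $\delta=(\delta^+,\delta^-)$. By
\eqref{e} and \eqref{res}, $|e|\le C|\delta|$. Hence \eqref{gap} and Lemma
\ref{ops}(ii) imply
\[
\|d\theta^\pm\|_{L^2(\Omega_t)}\le C\|\delta\|_{L^2(\Omega_t)}.
\]
On the other hand, \eqref{div} and \eqref{res} give
$|D_w^\pm\delta^\pm|\le C(|\delta^\pm|+|d\theta^\pm|)$. The vector fields
$D_w^\pm$ are Lipschitz and tangent to $b\Omega_T$, and $\delta=0$ at $t=0$.
Multiplying by $\delta^\pm$ and integrating, we get
\[
\|\delta(t)\|_{L^2(\R^3_+)}^2\le C\int_0^t\|\delta(\tau)\|_{L^2(\R^3_+)}^2\,d\tau.
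\]
Thus $\delta=0$. It follows that $e=0$ and $\theta^\pm=d\Psi^\pm$. Finally,
$\partial_t\Phi=\nu_0+\mu_0\in B_0^m$, so $\Phi\in B_0^m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{closed} and \eqref{res}, we have a current-vortex sheet
for \eqref{mhd} with the given data. It remains to change the coordinate
$x_1$ on each side so that \eqref{P2} holds.

\emph{Step 1. The new coordinate.} We have
\[
D_v=\partial_t+v'\cdot\nabla'+u\,\partial_1,\qquad
u=\frac{v_1-\partial_t\Psi-v'\cdot\nabla'\Psi}{\partial_1\Psi}.
\]
The function $u$ vanishes on $b\Omega_T$. It is bounded in $B_0^m$, uniformly
in $T$, by Lemma \ref{app}(iii) and the definition of $\cS$. The last two
rows of $\cA(Y,\theta)$ come from the entropy equations. They are the scalar
operators $|\theta_1^\pm|D_v^\pm$ acting on the last two components. Theorem
\ref{lin} therefore provides $h^\pm\in B_0^m$ with
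\[
D_vh=-u,\qquad\|h\|_m\le C\sqrt T.
\]
On $b\Omega_T$ we have $(\partial_t+v'\cdot\nabla')h=0$, so $h=0$ there. For
small $T$, $|\partial_1h|\le1/2$. With $y=x_1+h$, the map
$(t,x)\mapsto(t,y,x')$ is then a diffeomorphism of $\Omega_T$ that fixes
$b\Omega_T$ and $\{t=0\}$ pointwise.

Since $D_vy=0$, in the new coordinates $D_v=\partial_t+v'\cdot\nabla'$. The
identity $D_v\Psi=v_1$ thus becomes \eqref{P2}. The physical solution is
unchanged, so $R_p,R_v,R_H,R_S$, and $\delta$ still vanish. For small $T$,
the new pair $(U^+,U^-)$ still lies in $\cO$, because $U^\pm$ are Lipschitz
and $|h^\pm|\le C\sqrt T$. Hence \eqref{P1}--\eqref{P4} hold, and
$\pm\partial_y\Psi^\pm\ge\kappa/6$.

\emph{Step 2. Regularity.} In the new coordinates, the spaces $B^k$ are
defined by the vector fields
\[
\partial_y=(1+\partial_1h)^{-1}\partial_1,\qquad
\partial_i-(\partial_ih)\partial_y,\qquad
\sigma(x_1)\partial_y+\big(\sigma(x_1+h)-\sigma(x_1)\big)\partial_y.
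\]
The functions $(1+\partial_1h)^{-1}$, $\partial_ih$, and
$\sigma(x_1+h)-\sigma(x_1)$ have finite norm $\co\cdot_{m-2}$, and the last
two vanish on $b\Omega_T$. By Lemma \ref{calc}(ii), for $k\le m-2$ the first
field maps $B^{k+2}$ to $B^k$ and the others map $B^{k+1}$ to $B^k$, these
spaces being taken in the old coordinates. We apply this repeatedly to
$U^\pm-\bar U^\pm$ and $\Psi^\pm\mp y$, which lie in $B^m$. Since the
Jacobian lies between $1/2$ and $3/2$, these functions belong to
$B^{m-1}\subset B^{s-3}$ in the new coordinates. The front is unchanged and
lies in $H^m\subset H^{s-2}$.
\end{proof}

\section{Auxiliary Estimates: Proofs of Lemmas \ref{calc} and \ref{ops}}

A flat function can be extended across $t=T$ by a reflection of finite order
in $t$. This commutes with spatial derivatives and with multiplication by
$\sigma$, and its bounds do not depend on $T$. In particular,
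$\co u_k\le C\|u\|_k$. For fixed $T$, a function that is not flat can be
extended across both ends of $(0,T)$.

On $\R\times\R^3_+$, let $\hat u(x_1,\xi)$ be the Fourier transform in the
three tangential variables. From
$|\hat u(x_1,\xi)|^2\le2\int_0^\infty|\hat u|\,|\partial_1\hat u|\,dx_1$ we
obtain
\begin{equation}\label{tr}
\sup_{x_1\ge0}\|u(x_1,\cdot)\|_{H^{(j+l)/2}(\R^3)}^2
\le2\|u\|_{L^2(\R_+;H^j)}\|\partial_1u\|_{L^2(\R_+;H^l)}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{calc}]
(i) Integration in $t$ gives $\|u\|_{k-1}\le T\|u\|_k$. Inequality \eqref{tr}
with $(j,l)=(3,1)$ and the embedding $H^2(\R^3)\subset L^\infty$ give
$B^3\subset L^\infty$. This bounds $Za$, since $Z$ maps $B^{|Z|+3}$ to $B^3$.
The last assertion follows from the bounds on $a$ and $\partial_1a$.

(ii) If $|Z'|\le l-3$, we bound $Z'a$ in $L^\infty$. Otherwise $Z'a\in L^2$
and $|Z''|\le k-3$, and we bound $Z''u$ in $L^\infty$. The Leibniz rule now
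gives the estimate of $au$. It also handles every term of $Z(a\partial_1u)$
in which $a$ is differentiated. The remaining term is bounded by
$C\co a_5|\sigma Z\partial_1u|$, and $\sigma Z\partial_1$ has order $|Z|+1$.

(iii) Each $Z(F(a))$ with $|Z|\ge1$ is a sum of bounded multiples of products
$Z_1a\cdots Z_ja$ whose orders are positive and add up to $|Z|\le l$. All
factors except one of highest order have order at most $l/2\le l-3$, and so
are bounded. Also $|F(a)-F(\bar a)|\le C|\tilde a|$. For $F(x_1,u)$ the
argument is the same, and the terms in which $u$ is not differentiated are
$O(|u|)$.

(iv) By \eqref{tr} with $(j,l)=(2,0)$, derivatives of order at most $k-2$
have traces in $H^1$. If $\partial^\gamma$ has the odd order $k-1$, then it
contains a tangential derivative, so it equals $\partial_i\partial^\beta$ with
$\partial^\beta$ of order $k-2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{ops}]
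\emph{Step 1. The operators $K_j$.} On $\R^4$, $K_j$ is the Fourier
multiplier with symbol
\[
\int_0^1\widehat{y_j\chi}(\tau\xi)\,d\tau=O\big((1+|\xi|)^{-1}\big),
\]
so it maps $L^2$ to $H^1$. By the choice of the support of $\chi$, the value
$K_jf(x)$ involves $f$ only at earlier times and at larger $x_1$. Therefore,
for all $a\ge0$,
\begin{equation}\label{K}
\|K_jf\|_{H^1(\Omega_t\cap\{x_1>a\})}^2
\le C\|f\|_{L^2(\Omega_t\cap\{x_1>a\})}^2.
\end{equation}
Integrating in $a$ against the positive measure $d(\sigma^{2r})(a)$ gives the
same bound on $\Omega_t$ with the weight $\sigma^{2r}$ on both sides. Since
$K_j$ commutes with $\partial^\gamma$ on flat functions, it follows that
$\|K_jf\|_{k-1}+\|\nabla_{t,x}K_jf\|_{k-1}\le C\|f\|_{k-1}$. Every $Z$ with
$1\le|Z|\le k$ is a bounded multiple of some $Z'\partial_l$ with
$|Z'|\le k-1$. Hence $K_jf$ is flat and
\begin{equation}\label{K2}
\|K_jf\|_k+\|\partial_1K_jf\|_{k-1}\le C\|f\|_{k-1}.
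\end{equation}
Moreover, $\chi*f=0$ for $t\le1$, so
\begin{equation}\label{rep}
\sum_{j=0}^3K_j\partial_jf
=-\int_0^1\frac d{d\tau}\int\chi(y)f(x-\tau y)\,dy\,d\tau=f
\qquad\text{for }f\in B_0^2.
\end{equation}

\emph{Step 2. The operator $\cE$.} On $\Omega_t$, the form $\cE\zeta$ depends
only on the trace of $\zeta$ before time $t$, and it vanishes for $x_1>1$. We
may therefore extend $\zeta$ beyond time $t$ by reflection. The tangential
Fourier transform of each component of $\cE\zeta$ is a sum of terms
$\varphi(x_1\xi)\hat\phi_i(\xi)$ with $\varphi$ in the Schwartz class, and
\[
\int_0^1\big|\partial_1^l\big(\varphi(x_1\xi)\big)\big|^2dx_1
\le C(1+|\xi|)^{2l-1}.
\]
Thus $\cE$ lifts traces in $H^{k-1/2}$ to forms in $H^k$ that vanish for
$t<0$. By \eqref{tr} with $(j,l)=(k,k-1)$,
\begin{equation}\label{Eb}
\|\cE\zeta\|_{H^k(\Omega_t)}
\le C\big(\|\zeta\|_{k,t}+\|\partial_1\zeta\|_{k-1,t}\big)
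\qquad\text{for }k\ge1.
\end{equation}

\emph{Step 3.} By \eqref{rep},
\[
\zeta:=\nu-K(\partial_1\nu-g)=\sum_iK_i\partial_i\nu+Kg.
\]
No normal derivative of $\nu$ appears on the right. So \eqref{K2} gives
$\|\zeta\|_k+\|\partial_1\zeta\|_{k-1}\le C(\|\nu\|_k+\|g\|_{k-1})$, and (i)
follows from \eqref{Eb}. Assertion (ii) follows from \eqref{K} with $a=0$ and
\eqref{Eb} with $k=1$.
\end{proof}

\end{document}
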